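\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}

\title{Effective three- and four-dimensional de Sitter cosmologies\\ in M-theory without fine-tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bubble nucleating in Anti-de Sitter (AdS) space carries a de Sitter (dS) cosmology with a small cosmological constant only if its tension is slightly below a critical value. We construct M-theory vacua in which this happens without tuning. They are the AdS$_4$ and AdS$_5$ solutions of $N$ M5-branes on a closed hyperbolic manifold, with a spin structure that breaks supersymmetry. Their entire classical Kaluza--Klein spectrum obeys the Breitenlohner--Freedman bound. A wrapped M5-brane is critical at tree level, and we compute the leading correction to its tension, which is a finite Casimir energy. We prove that the correction is negative for an infinite family of three-manifolds, and for every Riemann surface of genus $g\geq2$ with every non-supersymmetric spin structure. This gives dS$_3$ and dS$_4$ bubbles whose radius is of order $N$ AdS lengths. For an explicit family of surfaces we show that no modulus has a tadpole and that the instanton has a single negative mode. At large $N$ and large genus its dark energy density is $7\zeta(3)/[16\pi^2(g-1)L^4]$, where $L$ is the AdS length.
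\end{abstract}

\section{Introduction}

Controlled dS vacua have proved hard to find in string theory, while non-supersymmetric AdS vacua are plentiful and are conjectured always to decay \cite{OV}. The dark bubble proposal \cite{BDDGS} uses this decay. The wall of a bubble of true vacuum has a dS geometry, and its dark energy density is the amount $\T_{crit}-\T$ by which the tension falls short of a critical value. A string embedding must therefore supply an AdS vacuum free of perturbative instabilities and a wall with
\begin{equation}\label{goal}
\T=\T_{crit}(1-\epsilon),\qquad 0<\epsilon\ll1 .
\end{equation}

Landgren \cite{Landgren} looked for a dS$_3$ bubble of this kind in KKLT and Large Volume vacua. For the parameters studied there the wall has $\T\gg\T_{crit}$ and does not nucleate. The same paper identifies a decaying AdS$_5$ vacuum without tachyons as the missing ingredient for dS$_4$.

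Several other embeddings are known; see \cite{review} for a review. Basile and Lanza used non-supersymmetric strings \cite{BL}, and superextremal membranes occur in AdS$_4$ vacua of massive type IIA \cite{GT,MPQ}. Danielsson, Henriksson and Panizo \cite{DHP} studied D3-branes emitted by a black hole in AdS$_5\times S^5$. They argued from the weak gravity conjecture that $1/N$ corrections should give a dark energy of order $L^{-4}$. A coefficient was proposed in \cite{DP}, based on $\alpha'$ corrections that are only partly known. The best-controlled dS$_4$ example so far is that of Menet, Tomasiello and Van Hemelryck \cite{MTV}, in M-theory on the flag manifold. There $\epsilon$ is a classical function of a ratio of two flux quanta. It is made small and positive by tuning that ratio close to a particular irrational number, and a Diophantine estimate then gives a dark energy of the order of the fourth power of the Kaluza--Klein scale.

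In this paper we obtain (\ref{goal}) with no tuning. We start from a supersymmetric vacuum with a BPS wall and change only the spin structure. The bosonic field equations do not notice the change, so the vacuum remains classically stable and the wall remains critical at tree level. The first contribution to $\epsilon$ is the Casimir energy of the fields on the wall. It is independent of unknown higher-derivative terms, and its sign can be proved. We find $\epsilon\propto N^{-2}$, with a computed positive coefficient, for all sufficiently large values of the single flux number $N$. To our knowledge, no earlier AdS$_5$ example combines a parametrically near-critical wall with a proof of classical stability at all Kaluza--Klein levels.

The ingredients have a history. Breaking supersymmetry by boundary conditions is the Scherk--Schwarz mechanism, whose vacuum energy on a circle is known to be negative \cite{SS}. Bonnefoy, Dudas and L\"ust showed that it lowers the D1-brane tension in flat space \cite{BDL}. Inheriting stability from a supersymmetric partner, and forbidding tadpoles by symmetries, are familiar from skew-whiffed vacua \cite{skew}. Casimir energy as dark energy is central to the dark dimension scenario \cite{MVV}.

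We work in eleven-dimensional supergravity coupled to an M5-brane, at leading order in $1/N$ with the internal manifold held fixed. Section \ref{construction} describes the supersymmetric vacua and their wall. Section \ref{breaking} computes the shift in the tension, and section \ref{cosmology} determines its sign and the resulting cosmology. The questions that remain open are listed in section \ref{outlook}.

\section{The wrapped M5-brane construction}\label{construction}

Let $\Sigma$ be a closed oriented hyperbolic manifold of dimension $n=2$ or $3$, with metric $ds^2_\Sigma$ of curvature $-1$ and volume $V$. The wall will have $d=6-n$ spacetime dimensions. Wrapping $N$ M5-branes on the zero section of $T^*\Sigma\times\mathbb{R}^{5-n}$ gives the $\mathcal N=2$ AdS$_5$ vacuum of \cite{MN} for $n=2$, and the $\mathcal N=2$ AdS$_4$ vacuum of \cite{GKW} for $n=3$. With the uplift formulae of \cite{uplift}, both take the form
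\begin{align}
ds_{11}^2&=R^2w^{1/3}\Big[ds^2_{AdS_{d+1}}+q+\frac1w\Big(D\mu^aD\mu^a+\frac12d\nu^\alpha d\nu^\alpha\Big)\Big],\label{metric}\\
*G_4&=R^6\,\vol_{AdS}\wedge\omega,\qquad
\omega=2d\,\vol_q-\kappa\Big(|\mu|^2\vol_q+\frac12D\mu^a\wedge D\mu^b\wedge *_q(e^a\wedge e^b)\Big).\label{flux}
\end{align}
Here AdS has unit radius, and
\begin{equation}
\kappa=\frac{2}{n-1},\qquad q=e^ae^a=\frac{ds^2_\Sigma}{\kappa},\qquad w=2-|\mu|^2,\qquad R^6=2^{5-n}\pi^2N^2l_p^6 .
\end{equation}
The $S^4$ fibre is $|\mu|^2+|\nu|^2=1$, with $\mu\in T^*\Sigma$ and $\nu\in\mathbb{R}^{5-n}$, and $D$ is the Levi-Civita connection. In both cases $\mathrm{Ric}(q)=-2q$. We set the AdS length $L$ to one except in final results.

The wall is a single M5-brane wrapping $\Sigma$ at $\mu=0$ and constant $\nu$. Write $ds^2_{AdS}=d\rho^2+e^{2\rho}dx^2$ and $T_5^{-1}=(2\pi)^5l_p^6$. The volume term of the brane action gives an energy density $\tau e^{d\rho}$, with
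\begin{equation}\label{tau}
\tau=2T_5R^6\kappa^{-n/2}V=\frac{N^2V}{4\pi^3}.
\end{equation}
The coupling to $C_6=d^{-1}R^6e^{d\rho}\,d^dx\wedge\omega$ gives $-\tau e^{d\rho}$, so the total energy vanishes. This is the BPS configuration in which one brane has left the stack along $\mathbb{R}^{5-n}$.

The energy vanishes to all orders in $1/N$. For $n=2$ the wall lies on a Higgs branch of a four-dimensional $\mathcal N=2$ theory, which is not corrected \cite{APS}. For $n=3$ the usual holomorphy argument \cite{Seiberg} applies. The position of the brane in $\mathbb{R}^2$ has R-charge two, so the only possible superpotential is linear in it. Its coefficient can be evaluated at infinite separation, where the brane is a free tensor multiplet, and it vanishes there if the worldvolume three-form has no flux through $\Sigma$.\footnote{This flux is quantized up to a shift by the holonomy of $C_3$ on $\Sigma$. The holonomy takes $N$ equally spaced values, labelled by the Page charge. We take the flux to vanish in the supersymmetric vacuum. For any other spin structure we can choose it to be $O(1/N)$, at a negligible energy cost $O(N^{-2})$.}

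We also need the spectrum on the wall. Let $\langle\cdot\rangle$ denote the average over $\Sigma$. Expanding (\ref{metric}) and (\ref{flux}) to second order in $\mu$ and in gradients, the energy density of a static configuration is
\begin{equation}\label{energy}
E=\tau\Big\langle e^{d\rho}\Big[\frac12|\nabla\rho|^2+\frac18|\nabla\nu|^2+\frac14|\nabla\mu|^2-\frac12|\mu|^2+\frac{\kappa}{2d}\big(|\mu|^2+\sigma_2\big)\Big]\Big\rangle ,
\end{equation}
where $2\sigma_2=(\nabla_a\mu^a)^2-\nabla_a\mu^b\nabla_b\mu^a$ and norms are taken with $q$. Derivatives along $x$ enter the first three terms in the same way as those along $\Sigma$.

Since $\mathrm{Ric}=-2q$, the combination $|\mu|^2+\sigma_2$ is a total derivative, and $\nabla^*\nabla-2$ is the Hodge Laplacian on one-forms. The embedding thus gives $5-n$ functions and one one-form on $\Sigma$, with squared masses equal to the Hodge eigenvalues of $q$. The chiral two-form does not mix with them. Indeed, every component of $G_4$ has at least two legs along $S^4$, so the pullback of $C_3$ is quadratic in the fluctuations, up to a closed form.

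The chiral two-form therefore reduces as a free field. For $n=2$ it gives a massive vector for each non-constant eigenfunction, together with $b_0$ scalars and $b_1/2$ photons. For $n=3$ it gives a scalar for each non-constant eigenfunction, a topologically massive vector for each coexact eigenform, and $b_1$ photons. The latter amounts to one degree of freedom for each one-form mode.

Let $Z_k(t)$ be the heat trace on $k$-forms for the metric $ds^2_\Sigma$. Summing over the bosonic degrees of freedom of the wall, with masses $M$, gives
\begin{equation}\label{ZB}
Z_B(t)\equiv\sum e^{-tM^2/\kappa}=\begin{cases}8Z_0(t)+4(g-1),&n=2,\\ 2Z_0(t)+2Z_1(t),&n=3.\end{cases}
\end{equation}
In the first line $g$ is the genus, and we used $Z_1-2Z_0=b_1-2b_0=2g-2$.

\section{Breaking supersymmetry in 4d and 5d vacua}\label{breaking}

\subsection{Changing the spin structure}

Choose a non-trivial homomorphism $\chi:\pi_1(\Sigma)\to\{\pm1\}$. We let all fermions acquire the extra sign $\chi(\gamma)$ around a loop $\gamma$, and keep the bosonic fields (\ref{metric}) and (\ref{flux}). This is the same smooth solution with a different eleven-dimensional spin structure. We call it the twisted vacuum.

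Let $\tilde\Sigma$ be the double cover defined by $\chi$. The fermions of the twisted vacuum are the fermions of the supersymmetric vacuum on $\tilde\Sigma$ that are odd under the deck transformation. The supersymmetric vacua on $\Sigma$ and $\tilde\Sigma$ have the same number of Killing spinors, so all those on $\tilde\Sigma$ are pulled back and even. Hence the twisted vacuum preserves no supersymmetry.

Its linearized bosonic equations are identical to those of the supersymmetric vacuum on $\Sigma$. There the supersymmetry algebra forbids any violation of the Breitenlohner--Freedman (BF) bound \cite{BF}. The twisted vacuum therefore obeys the bound at every Kaluza--Klein level.

\subsection{The Casimir energy of the wall}\label{casimir}

The flat wall has zero energy in the supersymmetric vacuum, so we only need the difference between the two vacua. A contribution can depend on $\chi$ only if it contains a fermion loop. Classical backreaction, tree-level higher-derivative terms and purely bosonic loops all drop out of the difference.

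The bulk action scales as $N^3$ and the wall action as $N^2$. One loop of worldvolume fermions contributes to the energy at order $N^0$. A loop of bulk fermions shifts the background by $O(N^{-3})$, and hence the wall energy by $O(N^{-1})$. (Massless bulk scalars are treated in sections \ref{tadpoles} and \ref{scales}.) Mixed loops are also of order $N^2/N^3$. Further loops and higher-derivative insertions cost further powers of $l_p/R\sim N^{-1/3}$. Only the determinant of the worldvolume fermions survives at large $N$.

This determinant is fixed by the bosonic spectrum. On $\tilde\Sigma$ the deck transformation commutes with the supercharges, so the odd fermions on the wall are degenerate with the odd bosons. The odd bosons are counted by $Z_B^\chi$, which is (\ref{ZB}) with all forms valued in the flat line bundle $\chi$. A bosonic degree of freedom contributes $-\frac12\int\frac{dt}{t}(4\pi t)^{-d/2}e^{-tM^2}$ to the vacuum energy, and a fermionic one contributes the opposite. The energy density of the flat wall is therefore $-\C e^{d\rho}$, with
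\begin{equation}\label{C}
\C=\frac{\kappa^{d/2}}{2(4\pi)^{d/2}}\int_0^\infty\frac{dt}{t^{1+d/2}}\Big[Z_B(t)-Z_B^\chi(t)\Big].
\end{equation}
The two Laplacians agree locally, so the bracket is exponentially small as $t\to0$. It is bounded as $t\to\infty$. Thus $\C$ is finite, needs no counterterm, and does not depend on $N$.

\section{The cosmology on the nucleated wall}\label{cosmology}

A spherical wall has flux $N$ outside and $N-1$ inside. Denote the inverse AdS lengths by $k_+$ and $k_-$, respectively. For a bubble of radius $a$ the Israel junction condition is
\begin{equation}\label{israel}
\T=\frac{d-1}{8\pi G_{d+1}}\Bigg(\sqrt{k_-^2+\frac{1+\dot a^2}{a^2}}-\sqrt{k_+^2+\frac{1+\dot a^2}{a^2}}\Bigg).
\end{equation}
Both families of vacua have $L^{d-1}/G_{d+1}=2N^3V/3\pi^2$ \cite{central}. At fixed $G_{d+1}$ this gives $(k_--k_+)L=3/[(d-1)N]$, and so
\begin{equation}
\T_{crit}=\frac{(d-1)(k_--k_+)}{8\pi G_{d+1}}=\frac{N^2V}{4\pi^3L^d}.
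\end{equation}
This agrees with (\ref{tau}), as it must for a BPS wall. Including the Casimir energy, we have $\epsilon=\C/\tau$. To first order in $k_--k_+$, equation (\ref{israel}) becomes the Friedmann equation
\begin{equation}
\frac{\dot a^2}{a^2}=-\frac1{a^2}+H^2,\qquad H^2L^2=\frac1{(1-\epsilon)^2}-1 .
\end{equation}
At large $N$ the dark energy density and the Hubble constant are therefore
\begin{equation}\label{main}
\boxed{\;\rho_\Lambda=\T_{crit}-\T=\frac{\C}{L^d},\qquad H^2=\frac{8\pi^3\,\C}{N^2\,V\,L^2}\;}
\end{equation}

The same result follows from the probe instanton \cite{MMS}. A sphere of radius $a=\sinh\rho$ in Euclidean AdS has action
\begin{equation}
S=\mathrm{Vol}(S^d)\Big[(\tau-\C)\sinh^d\rho-\tau d\int_0^\rho\sinh^d\rho'\,d\rho'\Big].
\end{equation}
It is stationary at $\tanh\rho=1-\epsilon$, which has a solution precisely when $\C>0$. The radius is then of order $N$. This justifies using the Casimir energy of a flat wall: curvature terms from backreaction are $O(Na^{d-2})$, while the terms kept are $O(N^2a^{d-2})$. The instanton action is $\sqrt2\pi^2\tau^{3/2}/\C^{1/2}$ for $d=3$, and $2\pi^2\tau^2/3\C$ for $d=4$.

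The radial fluctuation that is constant on $\Sigma$ has $M^2=-dH^2$. On $S^d$ it gives one negative mode and $d+1$ translations. All fields that are massive on the flat wall remain so, because $H\to0$ at large $N$. It remains to find the sign of $\C$ and to examine the other massless fields.

\subsection{A dS$_3$ bubble from AdS$_4$}\label{ds3}

Let $\Sigma$ be obtained by $(p,1)$ Dehn surgery on the figure-eight knot, with $p$ even. Then $H_1(\Sigma,\Z)=\Z_p$ is generated by the meridian, and we let $\chi=-1$ on it. We use the following consequences of Thurston's Dehn surgery theorem \cite{Thurston}, valid for large $p$:
\begin{itemize}
\item $\Sigma$ is hyperbolic, with volume bounded independently of $p$.
\item The meridian is freely homotopic to the core geodesic, whose complex length $\ell+i\theta$ tends to zero as $p\to\infty$.
\item For some fixed $\delta>0$, the $\delta$-thin part of $\Sigma$ is a single tube around the core.
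\end{itemize}
Below, $c$ and $C$ denote positive constants independent of $p$.

Put $Z=Z_0+Z_1$, so that $\C=(4\pi)^{-3/2}\int_0^\infty dt\,t^{-5/2}(Z-Z^\chi)$. The Selberg trace formula for forms \cite{Fried} gives
\begin{equation}\label{trace3}
Z^\chi(t)=Vh(t)+\frac1{\sqrt{4\pi t}}\sum_\gamma\chi(\gamma)\,\ell_{\gamma}^{0}\,\frac{e^{-t}+\cos\theta_\gamma}{\cosh\ell_\gamma-\cos\theta_\gamma}\,e^{-\ell_\gamma^2/4t},
\end{equation}
and the same formula with $\chi=1$ gives $Z$. The sum runs over oriented closed geodesics of complex length $\ell_\gamma+i\theta_\gamma$. The primitive length is $\ell^0_\gamma$, and $h$ is a universal function. The terms have no definite sign, so we estimate three contributions to $\C$ separately.

First take $t\leq1$ and the geodesics that are not powers of the core. They meet the thick part, so their lengths are at least $\delta$. The thick part is covered by a bounded number of balls of radius $\delta$ centred in it. Each such geodesic of length at most $x$ is freely homotopic to a loop of length at most $x+2\delta$ based at one of the centres. The lifts of a centre to $\mathbb{H}^3$ are $\delta$-separated, so there are at most $Ce^{2x}$ such geodesics. The Gaussian factor in (\ref{trace3}) then bounds their total contribution by a constant.

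Next take $t\geq1$. Heat traces are positive and decreasing, so $Z(t)-Z^\chi(t)\geq-Z^\chi(1)$. Using (\ref{trace3}) and the same count of geodesics,
\begin{equation}
Z^\chi(1)\leq C+C\sum_{j\geq1}\frac{\ell}{\cosh j\ell-1}\leq\frac{C}{\ell}.
\end{equation}

Finally take $t\leq1$ and the powers of the core. They contribute
\begin{equation}
\frac1{4\pi^2}\sum_{j\geq1,\ j\ \mathrm{odd}}\frac{\ell}{\cosh j\ell-\cos j\theta}\int_0^1\frac{dt}{t^3}\,\big(e^{-t}+\cos j\theta\big)\,e^{-j^2\ell^2/4t}.
\end{equation}
Terms with $\cos j\theta\geq0$ are positive. In the other terms the denominator is at least one and $e^{-t}+\cos j\theta\geq-t$, so the summand is at least $-4/(j^2\ell)$. For large $p$ the $j=1$ term has $\cos\theta\geq0$ and a bounded denominator. Restricting its integral to $\ell^2\leq t\leq2\ell^2$ shows that it is at least $c\ell^{-3}$.

Adding the three contributions, we obtain
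\begin{equation}
\C\geq\frac{c}{\ell^3}-\frac{C}{\ell}.
\end{equation}
This is positive for all sufficiently large even $p$. For each such $p$ and all large $N$, the AdS$_4$ vacuum nucleates a dS$_3$ bubble satisfying (\ref{goal}), with Hubble constant (\ref{main}).

The hyperbolic metric has no moduli, by Mostow rigidity. Since $b_1=0$, the only light boson on the wall apart from the radial mode is the angle of $\nu$, which is a Goldstone mode. The instanton thus has exactly one negative mode on its worldvolume.

\subsection{A dS$_4$ bubble from AdS$_5$}\label{ds4}

For $n=2$ the sign is always favourable. Let $K_t$ be the heat kernel of the hyperbolic plane. By the method of images, (\ref{C}) becomes
\begin{equation}\label{density}
\C=\int_\Sigma c(y)\,dy,\qquad c(y)=\frac2{\pi^2}\sum_{\substack{\gamma\in\pi_1(\Sigma)\\ \chi(\gamma)=-1}}\int_0^\infty\frac{dt}{t^3}\,K_t(y,\gamma y).
\end{equation}
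The heat kernel is positive. Hence $\C>0$ for every surface of genus $g\geq2$ and for each of the $2^{2g}-1$ twists.

We can express $\C$ through the length spectrum. The trace formula \cite{Buser} gives
\begin{equation}
Z_0-Z_0^\chi=\frac{e^{-t/4}}{\sqrt{4\pi t}}\sum_{\chi(\gamma)=-1}\frac{\ell^0_\gamma\,e^{-\ell_\gamma^2/4t}}{\sinh(\ell_\gamma/2)},
\end{equation}
where the sum is again over oriented closed geodesics. Using
\begin{equation}
\int_0^\infty dt\,t^{-7/2}e^{-t/4-\ell^2/4t}=2\sqrt\pi\,e^{-\ell/2}\,\frac{\ell^2+6\ell+12}{\ell^5},
\end{equation}
we find
\begin{equation}\label{selberg}
\rho_\Lambda=\frac{2}{\pi^2L^4}\sum_{\chi(\gamma)=-1}\ell^0_\gamma\,\frac{\ell_\gamma^2+6\ell_\gamma+12}{\ell_\gamma^5\,(e^{\ell_\gamma}-1)}>0 .
\end{equation}

Unlike a three-manifold, a surface has moduli, and these can acquire tadpoles once supersymmetry is broken. Its harmonic one-forms also give light scalars on the wall. We now exhibit a family in which both are under control.

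\subsubsection{Covers of the Bolza surface}

The Bolza surface $B$ is the genus two curve $z^2=x(x^4-1)$. It has an automorphism of order eight, $r:(x,z)\mapsto(ix,e^{i\pi/4}z)$. With the Hodge norm, $H_1(B,\Z)$ is the $D_4$ lattice of unit covolume \cite{BS}:
\begin{equation}\label{lattice}
H_1(B,\Z)\cong2^{1/4}\Big[\Z^4\cup\big(\Z+\tfrac12\big)^4\Big].
\end{equation}
Its 24 shortest vectors form three orthogonal frames, which span three equivalent cubic sublattices of index two. Since $r$ permutes these and has order eight, it preserves one of them. We take that one to be the $\Z^4$ in (\ref{lattice}), and call the vectors outside it odd.

Let $B_m$ be the cover of $B$ with deck group $H_1(B,\Z_m)$. Its genus is $g=m^4+1$. A loop in $B_m$ projects to a class $mv$ with $v\in H_1(B,\Z)$, and we set $\chi=-1$ when $v$ is odd.

Let $\hat K_t$ be the heat kernel on the $\Z^4$ homology cover of $B$. We need two known properties of it. The first is the local central limit theorem \cite{CLT}. For a base of area $4\pi$ and a lattice of unit covolume, it states that
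\begin{equation}
t^2\hat K_t(y,y+v)-\frac1{4\pi}e^{-\pi|v|^2/t}\longrightarrow0\qquad(t\to\infty),
\end{equation}
uniformly in $y$ and $v$. The second is the Gaussian bound $\hat K_t(y,y+v)\leq Ct^{-2}e^{-|v|^2/Ct}$ \cite{SC}.

Grouping the terms of (\ref{density}) by homology class gives
\begin{equation}
c(y)=\frac{2}{\pi^2}\sum_{v\ \mathrm{odd}}\int_0^\infty\frac{dt}{t^3}\,\hat K_t(y,y+mv).
\end{equation}
Set $t=m^2s$. The Gaussian bound allows dominated convergence, and as $m\to\infty$ we obtain
\begin{equation}\label{uniform}
m^8c(y)\longrightarrow\frac1{2\pi^3}\sum_{v\ \mathrm{odd}}\int_0^\infty\frac{ds}{s^5}\,e^{-\pi|v|^2/s}=\frac3{\pi^7}\sum_{v\ \mathrm{odd}}\frac1{|v|^8},
\end{equation}
uniformly in $y$.

The squared norms in $(\Z+\frac12)^4$ are the odd integers $j$. By Jacobi's theorem on sums of four odd squares, $j$ occurs $16\sum_{k|j}k$ times. Therefore
\begin{equation}
\sum_{v\ \mathrm{odd}}\frac1{|v|^8}=4\,(1-2^{-4})(1-2^{-3})\,\zeta(4)\zeta(3)=\frac{7\pi^4\zeta(3)}{192}.
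\end{equation}
Multiplying $c$ by the area $4\pi m^4$ and using (\ref{main}), we arrive at
\begin{equation}\label{closed}
\boxed{\;\rho_\Lambda\simeq\frac{7\zeta(3)}{16\pi^2(g-1)L^4},\qquad H^2\simeq\frac{7\zeta(3)}{8(g-1)^2N^2L^2}\;}
\end{equation}
The relative errors vanish when first $N$ and then $m$ is taken large.

\subsubsection{Absence of tadpoles}\label{tadpoles}

The twisted vacuum on $B_m$ is invariant under the R-symmetry $SU(2)\times U(1)$, the deck group and the lifts of $r$. Loops can only source fields that are invariant under all of these. We show that no such scalar is massless. The classical bosonic spectrum is the supersymmetric one, so we may use the classification of $\mathcal N=2$ superconformal multiplets \cite{CDI}.

A massless scalar has dimension four. Suppose it is an R-symmetry singlet at level $Q^P\bar Q^{\bar P}$ above a primary with Lorentz spins $(j,\bar\jmath)$ and $SU(2)$ spin $I$. By conjugation we may take $P\geq\bar P$. The primary has dimension $4-(P+\bar P)/2$ and $U(1)$ charge $(P-\bar P)/2$. The unitarity bounds then read
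\begin{equation}
P+2\bar\jmath+2I\leq2\qquad\text{or}\qquad \bar\jmath=0,\quad P+2I=4,
\end{equation}
together with the same condition on $(\bar P,j)$.

The solutions with $(P,\bar P)=(1,0)$ or $(1,1)$, and $(2,0)$ with $j=1$, are multiplets containing spins above two. They do not occur in supergravity. The solutions $(2,2)$, $(3,0)$ and $(4,4)$ are short multiplets in which the required scalar is absent. Two possibilities remain.

The first consists of $(4,0)$, and $(2,0)$ with $I=1$. These are the marginal $\mathcal N=1$ superpotentials that are neutral under the $U(1)$ flavour symmetry. There are $4g-3$ of them, corresponding to the holomorphic quadratic differentials and one-forms on the surface \cite{BBBW}. An invariant one would descend to an $r$-invariant differential on $B$. But $r$ acts on $dx/z$ and $x\,dx/z$ by $e^{i\pi/4}$ and $e^{3i\pi/4}$, and on their three products by $i$, $-1$ and $-i$. None is invariant.

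The second is $(0,0)$, the primary of a long multiplet. That multiplet would contain an invariant spin-two field of dimension six, hence with $M^2=12$. Spin-two masses are the eigenvalues of the scalar Laplacian of the internal metric inside the bracket of (\ref{metric}), weighted by $w^{3/2}$ \cite{BE}. With $|\mu|=\sin\vartheta$, this metric contains $\frac12d\vartheta^2$, and the weighted measure is the round one, $\sin\vartheta\cos^2\vartheta$. On R-symmetry singlets we thus have
\begin{equation}
M^2=2\lambda+2k(k+3),\qquad k=0,2,4,\dots
\end{equation}
For an invariant mode, $\lambda$ is a Laplace eigenvalue of $B$. The value $M^2=12$ requires $k=0$ and $\lambda=6$. The distinct eigenvalues of $B$ begin with $0$, $3.83\ldots$, $5.35\ldots$, $8.24\ldots$ \cite{SU}, so this does not occur.

Every scalar that can be sourced therefore has non-zero mass. Loops only displace it by $O(N^{-3})$, and the background remains AdS$_5$.

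\subsubsection{Light scalars on the wall}

Besides the radial mode, the massless scalars on the flat wall are the direction of $\nu$, the period of the two-form, and the harmonic one-forms $\mu$. The first two are Goldstone modes. The harmonic $\mu$ remain classically massless on the spherical wall, since $\omega$ is closed. Their mass comes from the Casimir energy evaluated along these flat directions.

For harmonic $\mu$, the tensor $\nabla\mu$ is symmetric and traceless. Then $\sigma_2=-\frac12|\nabla\mu|^2$, and Bochner's formula gives $\frac12\nabla^2|\mu|^2=|\nabla\mu|^2-2|\mu|^2$. The energy (\ref{energy}) becomes
\begin{equation}
E=\tau\Big\langle e^{4\rho}\Big[\frac12|\nabla\rho|^2+\frac1{16}\nabla^2|\mu|^2\Big]\Big\rangle .
\end{equation}
At fixed $\langle\rho\rangle=0$, the equation for $\rho$ is solved by $\rho=\frac14(|\mu|^2-\langle|\mu|^2\rangle)$. This shift has zero average, so it does not change the classical action of the spherical wall at order $\mu^2$ either. The induced metric is conformal to $dx^2+(1+f)q$, where
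\begin{equation}
f=\frac14|\nabla\mu|^2-\frac12|\mu|^2+\frac12\langle|\mu|^2\rangle .
\end{equation}

The chiral two-form is Weyl invariant, so the squared masses of the vectors are the scalar eigenvalues of $(1+f)q$. Along the flat direction the untwisted wall preserves $\mathcal N=2$ supersymmetry. Each massive vector lies in a long multiplet with eight bosonic states, and by (\ref{ZB}) these multiplets exhaust the massive spectrum. Thus (\ref{C}) still holds, with the deformed metric.

A normalized eigenfunction $\psi$ on a surface has $\delta\lambda=-\lambda\int f|\psi|^2$. Inserting this in (\ref{C}) and integrating by parts in $t$ gives $\delta\C=-2\int_\Sigma cf$. Write $c=\langle c\rangle(1+u)$ and $\eta=\max|u|$. Since $\langle|\nabla\mu|^2\rangle=2\langle|\mu|^2\rangle$, the potential is
\begin{equation}
-\delta\C=\C\,\Big[\langle|\mu|^2\rangle+\Big\langle u\Big(\frac12|\nabla\mu|^2-|\mu|^2\Big)\Big\rangle\Big].
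\end{equation}
The second term is at most $2\eta\langle|\mu|^2\rangle$ in absolute value. The kinetic term is $\frac\tau4\langle|\partial_x\mu|^2\rangle$, and $H^2=2\C/\tau$. All $2g$ scalars therefore satisfy
\begin{equation}
2H^2(1-2\eta)\leq M^2\leq2H^2(1+2\eta).
\end{equation}
For $B_m$, the uniform limit (\ref{uniform}) shows that $\eta\to0$. For large $m$ all these masses are positive, and the instanton has exactly one negative mode on its worldvolume.

\subsection{Scales and regime of validity}\label{scales}

At fixed $\Sigma$, both constructions have
\begin{equation}
\frac1{l_p}\sim\frac{N^{1/3}}{L}\;\gg\;m_{KK}\sim\frac1L\;\gg\;H\sim\frac1{NL}.
\end{equation}
The geometry is smooth and weakly curved, and the wall changes the flux by a fraction $1/N$. The Hubble scale lies far below the Kaluza--Klein scale, so the worldvolume theory is effectively $d$-dimensional.

In the dark bubble model the Newton constant on the wall is $G_d\sim G_{d+1}k_-k_+/(k_--k_+)$ \cite{BDDGS}. For $d=3$ this gives Planck masses $m_{pl}^{(3)}\sim N^2/L$ and $m_{pl}^{(4)}\sim N^{3/2}/L$. The ordering $m_{pl}^{(3)}>m_{pl}^{(4)}>k>H$ required in \cite{Landgren} therefore holds parametrically, together with (\ref{goal}). For $d=4$ the coefficient in the relation for $G_d$ is two, and
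\begin{equation}
G_4=\frac{3\pi L^2}{4(g-1)N^2},\qquad G_4^2\rho_\Lambda=\frac{9\pi^2\,\C}{16(g-1)^2N^4}.
\end{equation}
As a check, $H^2=8\pi G_4\rho_\Lambda/3$ reproduces (\ref{main}). The relation $m_{KK}\sim\rho_\Lambda^{1/4}$ was obtained in \cite{MTV} for specially chosen fluxes. Here it holds for every large $N$.

For a generic surface, and for the three-manifolds of section \ref{ds3}, we have not excluded tadpoles for massless bulk scalars. Such a field obeys $\Box\phi=O(N^{-3})$. It drifts by $O(\rho/N^3)$ over a radial distance $\rho$, which changes the wall energy by $O(\rho/N)$. The bubble nucleates at $\rho\sim\log N$, and afterwards $\rho$ counts e-folds. In these cases the instanton is unaffected, and (\ref{main}) holds as long as the number of e-folds is much smaller than $N$. For the surfaces $B_m$ there is no such drift.

\section{Discussion and outlook}\label{outlook}

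We have constructed classically stable, non-supersymmetric AdS$_4$ and AdS$_5$ vacua of M-theory that decay through nearly critical walls. The AdS$_4$ vacua give the energetically viable dS$_3$ bubble that was sought in \cite{Landgren}. The AdS$_5$ vacua give dS$_4$ bubbles with dark energy (\ref{selberg}), which reduces to (\ref{closed}) for an explicit family. The cosmological constant is small because supersymmetry is broken only globally. In four dimensions it is positive because the heat kernel is positive, so the membrane inequality conjectured in \cite{OV} is derived for these vacua.

Three questions are not settled here. First, the AdS$_5$ spectrum contains scalars exactly at the BF bound, and we have not computed their one-loop mass shifts, which are $O(N^{-3})$. Our stability statement is classical. A negative shift would not affect the instanton. On a ball of radius $\rho$ in Euclidean AdS$_5$, the lowest Dirichlet eigenvalue exceeds $4+\pi^2/\rho^2$, so an unstable mode would need $\rho\gtrsim N^{3/2}$. It would, however, matter for the very late evolution.

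Second, we have not shown that this decay is the fastest one. A twisted spin structure can allow bubbles of nothing \cite{nothing}, and it would be interesting to know whether they exist here.

Third, we have taken the dark bubble expression for $G_d$ from the literature and have not addressed the localization of gravity or the inclusion of realistic matter. The existence of the dS wall and the value of $H$ do not depend on that expression.

\end{document}
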